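# Spherical objects on a surface are curves: a proof by a tower of coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auroux and Smith proved that a spherical object with non-zero Chern character, in the derived Fukaya category of a closed surface of genus at least two, is a simple closed curve with a rank one local system. We give a short proof that uses only basic Floer theory of curves and linear algebra. We lift the object up a tower of abelian coverings until its support is a circle, and then identify it by finding an eigenvalue.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus at least two with an area form. Let $D^\pi\mathcal F(\Sigma)$ be its split-closed derived Fukaya category, as in [AS]. It is $\mathbb Z/2$-graded and linear over the Novikov field $\Lambda=\mathbb C(\!(q^{\mathbb R})\!)$, which is algebraically closed of characteristic zero. An object $X$ is *spherical* if $\operatorname{End}^*(X)\cong H^*(S^1;\Lambda)$. The Chern character and the open–closed map give a class $ch(X)\in H_1(\Sigma;\Lambda)$. For a curve with a rank one local system, this is its homology class.

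**Theorem.** *Every spherical object $X\in D^\pi\mathcal F(\Sigma)$ is isomorphic to an unobstructed immersed curve, homotopic to a simple closed curve, with a rank one local system. If $ch(X)\neq0$, the curve can be taken to be embedded.*

The second sentence is the main theorem of Auroux and Smith [AS, Theorem 1.1]. They also show that embeddedness can fail when $ch(X)=0$.

**Previous work.** The proof in [AS] combines:

- rational $\mathbb G_m$-actions on $A_\infty$-categories and Seidel's obstruction theory for equivariant modules;
- H. Lee's restriction functors;
- the classification of twisted complexes on punctured surfaces by Haiden, Katzarkov and Kontsevich [HKK];
- a split-closure theorem, deduced from homological mirror symmetry and negative $K$-theory;
- theorems of Hass–Scott and Steinitz on bigons.

Pascaleff and Sibilla [PS] later proved that all objects are geometric, which offers a second route. They use gluing theorems for topological Fukaya categories on an infinite cover, and again the classification of [HKK]. Wu and Zhang [WZ] use the Auroux–Smith theorem as an input to compute the derived Picard group. I know of no other proof.

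**What is new.** The contribution of this paper is the proof. It uses none of the results just listed, no wrapped categories, no previously known generation theorem, and no computation of Hochschild homology. It has three parts.

1. Null-homologous curves split-generate (§3). This gives the Floer complexes a grading by first homology.
2. A matrix computation with this grading shows that a spherical object lifts to the cover defined by any class in a hyperplane of $H^1$ (§4).
3. We lift repeatedly. A bounded count shows that the support eventually becomes a circle, where the object is easy to recognise (§§5–6).

The hypothesis on $ch(X)$ enters only in the last paragraph of the proof.

**Sources of the ideas.** The idea of lifting a spherical object to a cover is taken from [AS], where the use of equivariance is credited to Seidel. The obstruction class in §4 is a form of his deformation class [Se3]. The tower is modelled on Papakyriakopoulos's proof of Dehn's lemma [Pa]. Iterated abelian covers are also used for exceptional quiver representations; see [Fr]. The last step of §4 is an argument of Gordon and Green [GG]. Lemma 4 is an elementary form of the familiar surgery triangles for arcs, and the recognition step uses an Auslander–Reiten sequence.

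## 2. Floer theory on covers

By Moser's theorem, there is a metric of constant negative curvature with the given area form. Write $\Sigma=\Gamma\backslash\mathbb H$, and put $S_H=H\backslash\mathbb H$ for any subgroup $H\le\Gamma$.

A *curve* in $S_H$ is an oriented immersed circle whose lifts to $\mathbb H$ are properly embedded lines, equipped with a finite rank unitary local system. The condition on lifts is the usual unobstructedness, or absence of teardrops [Ab, Lemma 2.2]. For $H=\Gamma$ these are the objects of [AS]. We suppress spin structures, since changing one amounts to changing the sign of the monodromy.

A curve has a *class* $g\in H\setminus\{1\}$, defined up to conjugacy. Its lifts are indexed by $H/\langle g\rangle$. Each lift has an *axis*, the geodesic with the same endpoints.

The operations $\mu^k$ count immersed polygons with convex corners, weighted by signs, holonomy and $q^{\mathrm{area}}$ [Ab, Se2]. Repeated or non-generic curves are handled by small Hamiltonian perturbations, which we leave implicit. Our algebraic conventions are those of [Se1].

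Let $\mathcal D(H)$ be the split-closed derived category of curves in $S_H$, so that $\mathcal D(\Gamma)=D^\pi\mathcal F(\Sigma)$. Its morphism spaces are finite-dimensional, so it is a Krull–Schmidt category. We use the following standard facts.

**(F1) Covers.** Polygons lift to $\mathbb H$. Hence $CF(L,L')$ is a direct sum of complexes indexed by the $H$-orbits of pairs of lifts of $L$ and $L'$. For $H'\le H$, projection gives a faithful exact functor $p_*:\mathcal D(H')\to\mathcal D(H)$. If $H'$ is normal with quotient $G$, then
$$\hom(p_*Y,p_*Y')=\bigoplus_{w\in G}\hom(Y,wY'),$$
and the operations respect this $G$-grading.

**(F2) Invariance.** A compactly supported Hamiltonian isotopy of an embedded circle or line does not change the quasi-isomorphism type of its Floer module; see [Ab, §4]. Reversing orientation is the shift.

**(F3) Local systems.** For local systems $\xi,\xi'$ on one embedded curve, $\operatorname{Hom}^*=H^*(S^1;\mathcal Hom(\xi,\xi'))$. A short exact sequence of local systems on any curve gives an exact triangle.

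**(F4) Surgery.** Suppose embedded rank one curves $L,L'$ meet transversely in a single point, which has degree zero as a morphism $L\to L'$. Then its cone is isomorphic to a curve, the surgery, of homology class $[L']-[L]$ [Ab, §5].

**(F5) Duality.** For each curve $L$ there is a linear form $\tau$ on $\operatorname{End}^1(L)$ such that $(u,v)\mapsto\tau(uv)$ is a perfect pairing
$$\operatorname{Hom}^*(Y,L)\otimes\operatorname{Hom}^{1-*}(L,Y)\to\Lambda .$$
For curves $Y$ this is Poincaré duality in Floer cohomology [Se1, §12]. It extends to all $Y$ by the five lemma and passage to summands.

A curve of class $g$ lifts to an embedded circle in the annulus $S_{\langle g\rangle}$. Its *flux* is the signed area between this circle and the closed geodesic. Call the curve *standard* if the circle lies at constant distance from the geodesic. A *crossing* of two curves is an $H$-orbit of pairs of lifts whose axes cross.

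**Lemma 1.**

(a) *Curves with the same class, flux and monodromy are isomorphic. Every curve is isomorphic to a standard one.*

(b) *For standard curves, the summand in (F1) belonging to a crossing comes from a single intersection point. The summand belonging to a pair of lifts with disjoint axes is acyclic.*

(c) *If $g$ is represented by a simple closed curve in $S_H$, then $p_*:\mathcal D(\langle g\rangle)\to\mathcal D(H)$ is fully faithful.*

*Proof.* (a) The annulus is symplectomorphic to $T^*S^1$. Embedded core circles in it with equal flux are Hamiltonian isotopic. Apply (F2) and project. Standard curves realise every flux.

(b) In the disc model, the two lifts are circular arcs with four distinct endpoints. If the endpoints are linked, the arcs meet once. Otherwise, generically, they are disjoint, or they meet twice and bound a single bigon.

(c) The stabiliser of the axis of $g$ is $\langle g\rangle$, and its other translates are disjoint from it. So by (b), all summands that do not come from the annulus are acyclic. ∎

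## 3. Null-homologous curves generate

Let $\mathcal N(H)\subset\mathcal D(H)$ be the subcategory split-generated by the curves whose class lies in $[H,H]$.

We need one classical fact. If the axes of $g,h\in\Gamma$ cross, then $S_{\langle g,h\rangle}$ is a one-holed torus, in which $g$ and $h$ are simple closed geodesics meeting once. Indeed, the group is free on $g,h$. Crossing of the axes is equivalent to $\operatorname{tr}[g,h]<2$, a condition independent of the basis, and this excludes the pair of pants. By Nielsen's theorem, every basis for the one-holed torus is represented by simple curves meeting once. See [Go].

**Lemma 2.** *If the geodesic of a curve $L$ is crossed by a closed geodesic of $S_H$, possibly itself, then $L\in\mathcal N(H)$.*

*Proof.* We first extend (F4) as follows.

$(*)$ *If a crossing of standard rank one curves gives a degree zero morphism $L\to L'$, then its cone is isomorphic to a curve of homology class $[L']-[L]$.*

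To see this, lift both curves to the one-holed torus determined by the crossing. Move the two geodesics there by a symplectic isotopy, generated by a compactly supported closed one-form whose periods give them the fluxes of $L$ and $L'$. They remain embedded and meet once. By Lemma 1(a) we can apply (F4) to the lifted curves, and then project.

Now let $L$ be as in the lemma, with class $g$. Choose $h\in H$ whose axis crosses that of $g$. A unitary monodromy can be triangularised over the valuation ring of $\Lambda$, so by (F3) we may assume that $L$ has rank one. Since $p_*$ preserves $\mathcal N$, we may also assume that $H=\langle g,h\rangle$. Then $g$ is simple. Take $L$ to be standard.

The element
$$g'=h^n g^2h^{-2n}g^{-1}h^n$$
is homologous to $g$. Let $I^+$ and $I^-$ be small intervals around the attracting and repelling fixed points of $h$, with $g^{-1}I^+\cap I^+=\emptyset$ and $g^2I^-\cap I^-=\emptyset$. For large $n$, applying the five factors in turn shows that $g'$ maps the complement of $I^-$ into $I^+$. So its axis is close to that of $h$, and crosses that of $g$.

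Let $L'$ be a standard rank one curve of class $g'$. Since $[L]\cdot[L']=0$, there are crossings of both signs. Two crossings of opposite signs give degree zero morphisms
$$L\xrightarrow{\;x\;}L'\xrightarrow{\;y\;}L,$$
whose cones lie in $\mathcal N(H)$ by $(*)$.

A triangle contributing to $yx$ lifts to one with sides on lifts $\ell_0,\ell',\ell_1$ of $L,L',L$. The crossings $(\ell_0,\ell')$ and $(\ell_1,\ell')$ have opposite signs, so $\ell_0\ne\ell_1$. Their axes are disjoint because $g$ is simple. Hence $yx=0$ by Lemma 1(b).

The octahedral axiom now gives an exact triangle
$$\operatorname{Cone}(x)\to L\oplus L[1]\to\operatorname{Cone}(y)\to\operatorname{Cone}(x)[1],$$
so $L\in\mathcal N(H)$. ∎

## 4. Lifting to abelian covers

Say that $Y\in\mathcal D(H)$ *lifts to* $H'\le H$ if $Y\cong p_*Y'$ for some $Y'\in\mathcal D(H')$. Call $Y$ *thin* if
$$\operatorname{End}^0(Y)=\Lambda\qquad\text{and}\qquad\dim\operatorname{End}^1(Y)\le1 .$$
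Spherical objects are thin, and thin objects are indecomposable. Every lift of a thin object is thin, because $p_*$ is faithful.

**Proposition 3.** *Let $Y\in\mathcal D(H)$ be thin. There is a subspace $W\subset H^1(S_H;\Lambda)=\operatorname{Hom}(H,\Lambda)$ of codimension at most one such that $Y$ lifts to $\ker a$ for every $a\in W$.*

*Proof.* Suppose that a primitive closed geodesic, of class $g$, is crossed by no closed geodesic. Then it is simple. By Lemma 1(b), the curves whose classes are powers of $g$ are orthogonal to all other curves.

Since $Y$ is indecomposable, Lemma 2 leaves two cases. Either $Y$ is split-generated by the curves belonging to one such geodesic, or $Y\in\mathcal N(H)$. In the first case $Y$ lifts to $\langle g\rangle$ by Lemma 1(c), and we take $W=\{a:a(g)=0\}$.

In the second case, $Y$ is the image of an idempotent $e$ on a twisted complex of null-homologous curves. The cone of $1-e$ is a twisted complex
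$$C=\Big(\bigoplus_{i=1}^nL_i,\ \delta\Big)\cong Y\oplus Y[1],$$
with each $L_i$ null-homologous and $\delta$ strictly triangular. Below, $\mu^1$ and $\mu^2$ denote the operations on twisted complexes.

*Step 1: the subspace $W$.* Lift each $L_i$ to $S_{[H,H]}$. By (F1), this grades the spaces $CF(L_i,L_j)$ by *weights* in $H_1(S_H;\mathbb Z)$, and the operations add weights. For $a\in\operatorname{Hom}(H,\Lambda)$, let $D_a$ multiply the part of weight $w$ by $a(w)$. It is a derivation of all the operations on the $L_i$.

Applying $D_a$ to the Maurer–Cartan equation shows that $D_a\delta$ is a cocycle. Applying it to the equation $\mu^1(u)=0$, for a cocycle $u\in\hom(C,C)$, gives
$$\mu^1(D_au)+\mu^2(D_a\delta,u)+\mu^2(u,D_a\delta)=0 .$$
Thus $[D_a\delta]$ lies in the graded centre of $\operatorname{End}^*(Y\oplus Y[1])$. It commutes with the two projections, and commutes up to sign with the odd isomorphism between the summands. So it is determined by its component in $\operatorname{End}^1(Y)$. Therefore
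$$W=\{a:[D_a\delta]=0\}$$
has codimension at most one.

*Step 2: a matrix of constant rank.* Fix $a\in W$, and write $D_a\delta=\mu^1(\theta)$. Let $G=a(H)\subset\Lambda$. This is a torsion-free abelian group, and from now on we take weights in $G$.

Let $R=\Lambda[G]$, an integral domain with basis $t^w$ for $w\in G$. It has the derivation $\partial t^w=wt^w$. For a morphism $x$ with weight components $x_w$, put $x(t)=\sum t^wx_w$. The assignment $x\mapsto x(t)$ commutes with the operations on the $L_i$. Hence $C(t)=(\bigoplus L_i,\delta(t))$ is a twisted complex over $R$, and
$$\partial\delta(t)=(D_a\delta)(t)=\mu^1(\theta(t)).$$

The complex $\hom(C,C(t))$ is a finite free $R$-module, with differential
$$du=\sum\mu\big(\delta(t),\dots,\delta(t),u,\delta,\dots,\delta\big).$$
Regard $d$ as a matrix over $R$, and differentiate its entries. The $A_\infty$-relation for $\mu^1$ and $\mu^2$ gives
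$$(\partial d)u=\mu^2\big(\mu^1\theta(t),u\big)=(dB-Bd)u,\qquad\text{where } Bu=(-1)^{|u|}\mu^2(\theta(t),u).$$
It follows that $\partial(\wedge^rd)=(\wedge^rd)B_r-B_r(\wedge^rd)$, where $B_r$ denotes $B$ acting on the $r$-th exterior power as a derivation. So the ideal of $r\times r$ minors of $d$ is stable under $\partial$.

The monomials $t^w$ are eigenvectors of $\partial$ with distinct eigenvalues. A non-zero $\partial$-stable ideal therefore contains a monomial, and equals $R$. Hence the rank of $d$ does not drop at $t=1$, that is, on setting every $t^w$ equal to $1$.

Let $r$ be this rank, and choose an $r\times r$ minor that is non-zero at $t=1$. Solve $du=0$ by Cramer's rule using this minor, and clear denominators. This extends every vector of $\ker(d|_{t=1})$ to a vector of $\ker d$. In particular, there is a degree zero cocycle $u\in\hom(C,C(t))$ whose value at $t=1$ represents $\mathrm{id}_C$.

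*Step 3: $C$ is a summand of a push-forward.* Let $p:S_{\ker a}\to S_H$ be the covering, and let $\hat L_i$ be the images in $S_{\ker a}$ of the chosen lifts. Viewed over $\Lambda$, the complex $C(t)$ has one term $t^wL_i$ for each pair $(i,w)$. Its component from $t^wL_i$ to $t^{w'}L_j$ has weight $w'-w$, so it lies in $CF(w\hat L_i,w'\hat L_j)$. Thus $C(t)$ is the projection of a possibly infinite twisted complex on the curves $w\hat L_i$.

The cocycle $u$ has components in only finitely many terms. Since $\delta$ is strictly triangular and has finitely many weights, only finitely many terms can be reached from these by following the differential. Together they form a finite twisted complex $\hat C$ on $S_{\ker a}$, and $u$ is a morphism $C\to p_*\hat C$.

Setting $t=1$ defines a map of Yoneda modules $\hom(-,p_*\hat C)\to\hom(-,C)$, which sends $[u]$ to $\mathrm{id}_C$. By the Yoneda lemma, $u$ has a left inverse. So $C$, and hence $Y$, is a summand of $p_*\hat C$.

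*Step 4: $p_*$ preserves indecomposables.* By Krull–Schmidt, $Y$ is a summand of $p_*Y'$ for some indecomposable summand $Y'$ of $\hat C$. By (F1), the finite-dimensional algebra $E=\operatorname{End}^0(p_*Y')$ is $G$-graded, and its weight zero part $E_0=\operatorname{End}^0(Y')$ is local.

Homogeneous elements of non-zero weight are nilpotent, because $G$ is torsion-free. So the homogeneous non-units are all nilpotent, and they span the ideal
$$J=\operatorname{rad}E_0\oplus\bigoplus_{w\ne0}E_w .$$
By linearity, every element of $J$ has trace zero in the regular representation. The same holds for its powers, so it is nilpotent. Since $E/J=E_0/\operatorname{rad}E_0$ is a division ring, $E$ is local. Thus $p_*Y'$ is indecomposable, and $Y\cong p_*Y'$. ∎

## 5. Testing against arcs

Fix a non-trivial finitely generated subgroup $F<\Gamma$ of infinite index. The surface $S_F$ has finite type, and its ends are funnels. It is an open regular neighbourhood of a finite graph without leaves, whose preimage $T\subset\mathbb H$ is a tree.

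Call the components of $\mathbb H\setminus T$ *faces*. Each face borders an open *interval* of the circle at infinity, namely a component of the complement of the limit set of $F$.

Let $H\le F$ and $Y\in\mathcal D(H)$. Write $Y$ as a summand of a twisted complex, and let $Z\subset\mathbb H$ be the union of all lifts of the curves in it. The set $Z$ lies within bounded distance of $T$. So every point of the interval of a face has a half-plane neighbourhood that misses $Z$.

An *arc* from a face $U$ to a face $V$ is an oriented embedded line in $\mathbb H$, running from a point of the interval of $U$ to a different point of the interval of $V$. A generic arc $\ell$ meets $Z$ in finitely many points. Counting polygons with one side on $\ell$ defines an $A_\infty$-module
$$M_\ell:\ L\longmapsto\bigoplus_{\text{lifts }\tilde L\text{ of }L}CF(\tilde L,\ell),$$
just as for the Yoneda module of a curve. Like any module, it gives a cohomological functor on $\mathcal D(H)$, which we write $HF(-,\ell)$. Put
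$$\rho(U,V)=\dim HF^*(Y,\ell).$$

This number depends only on $Y$, $U$ and $V$. Indeed, moving the ends of $\ell$ outside $Z$ changes no polygon. Two arcs that agree near their ends differ by a compactly supported isotopy. That isotopy can be made Hamiltonian after adjusting one arc near an end, where infinite area is available, and then (F2) applies. The function $\rho$ is symmetric and $H$-invariant. Also $\rho(U,U)=0$, since an arc from $U$ to itself can be moved off $Z$.

For a linear map $f$, put $\nu(f)=\dim\ker f+\dim\operatorname{coker}f$.

**Lemma 4.**

(a) *The function $\rho$ satisfies the triangle inequality.*

(b) *Let $g\in H\setminus\{1\}$, and let $U,V$ be faces on opposite sides of the $g$-invariant line in $T$. There are two linear maps $P,Q:N_0\to N_1$, where $N_0,N_1$ have dimensions $\rho(U,V)$ and $\rho(V,gU)$ in some order, with*
$$\nu(P)=\rho(U,gU),\qquad\nu(Q)=\rho(V,gV),$$
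*such that every curve $L$ of class $g$, flux $s$ and monodromy $m$ satisfies*
$$\dim\operatorname{Hom}^*(Y,L)=\nu(P\otimes1+q^sQ\otimes m).$$

In (b), the directions in which flux and monodromy are measured are fixed by the proof and do not depend on $L$.

*Proof.* A *gate* on an embedded line $\ell$ is a point $z\in\ell$, together with a ray from $z$ to the interval of a face that misses $Z$ and meets $\ell$ only at $z$.

Consider a polygon with one side on $\ell$ and its other sides on $Z$. Its multiplicity is locally constant off its boundary and vanishes near infinity, so it vanishes along the ray. If its side passes through $z$, the polygon therefore lies locally on the side of $\ell$ opposite to the ray. Polygons preserve orientation, so this determines the direction in which the side runs from its input corner to its output corner.

Thus *a gate can be passed in only one direction, and gates on opposite sides of $\ell$ have opposite directions.*

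(a) Given distinct faces $U,V,V'$, choose an arc $\ell$ from $U$ to $V'$ with a gate whose ray goes to the interval of $V$. Cut $\ell$ at the gate, and extend both pieces along the ray. This gives arcs from $U$ to $V$ and from $V$ to $V'$. Their polygons are exactly the polygons for $\ell$ that do not pass the gate. Since the gate is one-way, $M_\ell$ is the cone of a map between their two modules. Hence $\rho(U,V')\le\rho(U,V)+\rho(V,V')$.

(b) Choose half-planes $U^\circ\subset U$ and $V^\circ\subset V$ that miss $Z$, so small that all their $\langle g\rangle$-translates are disjoint. Choose a $g$-invariant embedded line $\ell$ that zigzags through
$$\dots,\ U^\circ,\ V^\circ,\ gU^\circ,\ gV^\circ,\ \dots,$$
entering each half-plane once, in a finger. Put a gate at the tip of each finger.

Cutting at the gates produces an arc $\ell_0$ from $U$ to $V$, an arc $\ell_1$ from $V$ to $gU$, and their translates. The gates lie alternately on the two sides of $\ell$. So either they all lead from translates of $\ell_0$ to translates of $\ell_1$, or they all lead the other way. In particular, no polygon passes two gates.

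Identify the module of each arc with those of its translates. The polygons through the gate in $V^\circ$ then define a map $P$ between $M_{\ell_0}$ and $M_{\ell_1}$. Those through the gate in $gU^\circ$ define a map $Q$ in the same direction. As in (a), the cone of $P$ is the module of an arc from $U$ to $gU$, and the cone of $Q$ is the module of an arc from $V$ to $gV$.

Let $L$ be the curve $\ell/\langle g\rangle$, with monodromy $m$. Its Floer generators are the intersection points in one period of $\ell$. Trivialise its local system away from the gate in $gU^\circ$. On the curves from which $Y$ is built, the Yoneda module of $L$ is then the cone of $P\otimes1+Q\otimes m$.

A polygon covers a finger once if it passes the corresponding gate, and misses it otherwise. The half-planes have infinite area, so we may enlarge either finger, together with its translates, by any area $\sigma\ge0$. This multiplies $P$ or $Q$, respectively, by $q^\sigma$. It changes the flux by $\sigma$, in opposite directions for the two fingers.

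After rescaling $Q$ by a fixed power of $q$, we thus obtain, for every $s\in\mathbb R$, a curve of flux $s$ whose module is the cone of $P\otimes1+q^sQ\otimes m$. By Lemma 1(a), this accounts for all curves of class $g$. Now evaluate the modules on $Y$ and use the long exact sequences of the cones. ∎

## 6. Proof of the theorem

Let $X\in\mathcal D(\Gamma)$ be spherical.

### 6.1. Leaving the closed surface

Since $\dim H^1(\Sigma;\Lambda)>1$, Proposition 3 lifts $X$ to $\ker a$ for some $a\ne0$. This subgroup has infinite index in $\Gamma$.

The lift is built from finitely many curves, which lie in a compact connected subsurface of $S_{\ker a}$. Let $F$ be the image of the fundamental group of this subsurface. The subsurface lifts homeomorphically to $S_F$, so $p_*$ is fully faithful on the lifted curves. Hence $X$ lifts to an object $Y_0\in\mathcal D(F)$. The group $F$ is non-trivial, finitely generated and of infinite index. Fix a tree $T$ for $F$ as in §5.

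### 6.2. Climbing the tower

Let $Y\in\mathcal D(H)$ be any lift of $Y_0$ to a subgroup $H\le F$. Give each edge of $T$ the *mass* $\rho(U,V)$, where $U,V$ are the two adjacent faces. Masses are $H$-invariant. Define the *support* $\Theta_Y\subset H\backslash T$ to be the union of the closed edges of positive mass.

Suppose that $Y=p_*Y'$ with $Y'\in\mathcal D(H')$. Sorting the lifts of curves by cosets gives
$$HF(Y,\ell)=\bigoplus_{hH'\in H/H'}HF(Y',h^{-1}\ell).$$
So the mass of an edge of $H\backslash T$ is the sum of the masses of its preimages in $H'\backslash T$. This has two consequences.

- The projection maps $\Theta_{Y'}$ onto $\Theta_Y$.
- All lifts of $Y_0$ have the same total mass, which is finite because $F\backslash T$ is finite.

Masses are integers, so the number of vertices and edges of $\Theta_Y$ is bounded. Choose a lift $(H,Y)$ that maximises this number.

We claim that $b_1(\Theta_Y)\le1$. Suppose not. The restriction map
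$$\operatorname{Hom}(H,\Lambda)=H^1(H\backslash T;\Lambda)\to H^1(\Theta_Y;\Lambda)$$
is onto. So the subspace $W$ of Proposition 3 contains a class $a$ that is non-zero on $\Theta_Y$. Let $Y'$ be a lift of $Y$ to $\ker a$. By maximality, the surjection $\Theta_{Y'}\to\Theta_Y$ is an isomorphism of graphs. Then every loop in $\Theta_Y$ lifts to a loop in $S_{\ker a}$, so $a$ vanishes on $\Theta_Y$. This is a contradiction.

### 6.3. The support is a circle

The graph $\Theta_Y$ is not empty. Otherwise $\rho$ would vanish identically by Lemma 4(a), since any two faces are joined by a chain of adjacent faces. Lemma 4(b) would then give $\operatorname{Hom}^*(Y,L)=0$ for every curve $L$, and so $Y=0$.

It has no vertex of valence one. Indeed, if all edges but one at a vertex of $T$ have mass zero, then the triangle inequality around that vertex shows that the last one does too.

Since $b_1(\Theta_Y)\le1$, it follows that $\Theta_Y$ is an embedded circle in $S_H$. Let $g$ be its class, and let $A\subset T$ be the $g$-invariant line above it. The edges that meet $A$ without lying in it have mass zero. The faces along either side of $A$ are joined to one another across such edges. So, if $U,V$ are the faces adjacent to an edge of $A$, then
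$$\rho(U,gU)=\rho(V,gV)=0,\qquad\rho(U,V)>0 .$$
The maps $P,Q:N_0\to N_1$ of Lemma 4(b) are therefore isomorphisms of non-zero vector spaces.

### 6.4. The lifted object is a curve

Since $\Lambda$ is algebraically closed, $P+zQ$ is singular for some $z\in\Lambda^\times$. Write $z=q^s\lambda$ with $\lambda$ of valuation zero.

Let $J_n=\Lambda[\varepsilon]/(\varepsilon^n)$. Let $E_n$ be the standard curve of class $g$ and flux $s$, with fibre $J_n$ and unitary monodromy $\lambda+\varepsilon$. By Lemma 1(c) and (F3), $\operatorname{End}^0(E_n)=J_n$. By Lemma 4(b),
$$r_n:=\dim\operatorname{Hom}^*(Y,E_n)=2\dim\ker\big((P+zQ)\otimes1+q^sQ\otimes\varepsilon\big).$$
Since $Q$ is invertible, an element of this kernel is determined by its coefficient of $\varepsilon^{n-1}$. So $r_n\le2\dim N_0$ for all $n$. Also $r_0=0$ and $r_1>0$. The sequence $(r_n)$ is therefore not linear, and for some $n\ge1$ we have
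$$r_{n-1}+r_{n+1}\ne2r_n. \tag{1}$$

Consider the exact sequence
$$0\to J_n\to J_{n-1}\oplus J_{n+1}\to J_n\to0,$$
with maps $x\mapsto(x,\varepsilon x)$ and $(x,y)\mapsto\varepsilon x-y$. By (F3) it gives an exact triangle
$$E_n\to E_{n-1}\oplus E_{n+1}\xrightarrow{\ \pi\ }E_n\xrightarrow{\ \eta\ }E_n[1].$$
The endomorphism $\varepsilon$ of $E_n$ factors through $\pi$, by $x\mapsto(x,0)$. So $\eta\varepsilon=0$.

By (1), there is a homogeneous morphism $u\in\operatorname{Hom}^*(Y,E_n)$ with $\eta u\ne0$. By (F5), there is $v\in\operatorname{Hom}^*(E_n,Y)$ of the same degree with $\eta uv\ne0$. Then $uv\in J_n$ is not divisible by $\varepsilon$, so it is invertible.

Thus $E_n$ or $E_n[1]$ is a summand of $Y$. As $\operatorname{End}^0(Y)=\Lambda$, this summand is all of $Y$, and $n=1$. So $Y$ is isomorphic to a rank one curve.

### 6.5. Back to $\Sigma$

Projecting to $\Sigma$, we find that $X$ is isomorphic to a rank one curve $L$, which we may take to be standard. Write its class as $g_0^k$, with $g_0$ primitive in $\Gamma$ and $k\ge1$. Let $\ell$ be the corresponding lift, and decompose $\operatorname{End}^*(L)$ as in (F1).

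The element $g_0$ rotates the lifted circle in the annulus $S_{\langle g_0^k\rangle}$, preserving its local system up to isomorphism. So by (F3), each of the $k$ pairs $(\ell,g_0^j\ell)$, for $0\le j<k$, contributes a copy of $H^*(S^1;\Lambda)$. By Lemma 1(b), any self-crossing of the geodesic contributes a further non-zero summand.

Since $\dim\operatorname{End}^*(L)=2$, we have $k=1$ and the geodesic is simple. This proves the first assertion.

Finally, suppose that $ch(X)=[L]$ is non-zero. Choose a closed one-form on $\Sigma$ with non-zero period on the geodesic. The flow of the dual symplectic vector field moves the geodesic through embedded curves, and changes its flux at a constant non-zero rate. One of these embedded curves has the same flux as $L$. Give it the monodromy of $L$. By Lemma 1(a), it is isomorphic to $X$. ∎
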